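\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\ep}{\epsilon}
\newcommand{\po}{\partial\Omega}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ir}{\int_{\mathbb{R}^n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tp}{\tilde p}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Boundary towers of layers without energy expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61, 35B33, 35B44}
\keywords{Supercritical elliptic problem; towers of bubbles; Pohozaev identity}

\begin{abstract}
Kim and Pistoia proved that the problem
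\[
-\operatorname{div}(a\nabla u)=a|u|^{\frac4{n-2}-\ep}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\po,
\]
with $n\ge4$ and with symmetric $\Omega\subset\rn$ and $a$, has towers of any number of bubbles of
alternating sign which collapse at a boundary point as $\ep\to0$. These give towers of layers for the
supercritical Lane--Emden equation. We give a short, self-contained proof which uses no reduced energy,
no derivative with respect to the parameters and no Green function. It also covers $n=3$, and it allows
the symmetry to be replaced by a nondegeneracy condition.
\end{abstract}
\maketitle

\section{Introduction}

We are concerned with concentrating solutions of the Lane--Emden problem
\begin{equation}\label{LE}
-\Delta v=|v|^{q-1}v\quad\text{in }\mathcal D,\qquad v=0\quad\text{on }\partial\mathcal D,
\end{equation}
in a smooth bounded domain $\mathcal D\subset\R^N$, when $q$ lies just below one of the exponents
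$2^*_{N,\kappa}:=\frac{N-\kappa+2}{N-\kappa-2}$, $0\le\kappa\le N-3$.

For $\kappa=0$ concentration takes place at points. Towers of bubbles were found by del
Pino--Dolbeault--Musso \cite{DDM} in a slightly supercritical radial problem. Towers with alternating
signs for \eqref{LE} were built by Pistoia--Weth \cite{PW} in symmetric domains and by Musso--Pistoia
\cite{MP} in general ones.

For $\kappa\ge1$ concentration can take place along $\kappa$-dimensional submanifolds of
$\partial\mathcal D$. Del Pino--Musso--Pacard \cite{DMP} obtained a positive layer along a geodesic.
In domains of revolution, Ackermann--Clapp--Pistoia \cite{ACP} obtained layers which concentrate at a
common rate, and Kim--Pistoia \cite{KP} obtained towers of layers. We refer to Clapp--Pistoia \cite{CP}
for a survey. The aim of this paper is to give a simpler proof of the theorem of \cite{KP}.

The setting is the following. Let $\kappa=\kappa_1+\dots+\kappa_m$ with positive integers $\kappa_i$, let
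$n=N-\kappa$, and let $\Omega$ be a smooth bounded domain with
$\overline\Omega\subset(0,\infty)^m\times\R^{n-m}$. Put
\begin{equation}\label{D}
\mathcal D=\pi^{-1}(\Omega),\qquad \pi(y^1,\dots,y^m,z)=(|y^1|,\dots,|y^m|,z),\qquad
y^i\in\R^{\kappa_i+1},\ z\in\R^{n-m}.
\end{equation}
Then $v=u\circ\pi$ solves \eqref{LE} with $q=2^*_{N,\kappa}-\ep$ exactly when
\begin{equation}\label{main}
-\operatorname{div}(a\nabla u)=a|u|^{\frac4{n-2}-\ep}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\po,
\end{equation}
with $a(x)=x_1^{\kappa_1}\cdots x_m^{\kappa_m}$. As in \cite{KP}, we study \eqref{main} in any smooth
bounded domain $\Omega\subset\rn$ under the following hypotheses.
\begin{enumerate}
\item[(a1)] $a\in C^2(\overline\Omega)$ and $\min_{\overline\Omega}a>0$.
\item[(a2)] $\xi_0\in\po$ is a critical point of $a|_{\po}$ and $\partial_\nu a(\xi_0)>0$, where $\nu$
is the inner unit normal.
\item[(a3)] There is an orthonormal basis $\tau_1,\dots,\tau_{n-1}$ of $T_{\xi_0}\po$ such that $\Omega$
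and $a$ are invariant under the reflection in each hyperplane $\xi_0+\tau_j^\perp$.
\end{enumerate}
The bubbles are the functions
\[
U_{\delta,\xi}(x)=\alpha\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^{\frac{n-2}2},\qquad
\alpha=[n(n-2)]^{\frac{n-2}4},\quad\delta>0,\quad\xi\in\rn .
\]

\begin{thm}\label{thm1}
Let $n\ge3$ and assume (a1)--(a3). For every integer $k\ge1$ there is $\ep_k>0$ such that, for
$0<\ep<\ep_k$, problem \eqref{main} has a solution
\[
u_\ep=\sum_{i=1}^k(-1)^{i+1}U_{\delta_i(\ep),\xi_i(\ep)}+o(1)\quad\text{in }H^1(\Omega),
\]
where $\ep^{-\frac{n-1+2(i-1)}{n-2}}\delta_i(\ep)\to d_i>0$ and $\xi_i(\ep)\to\xi_0$ as $\ep\to0$.
This solution changes sign whenever there is a negative bubble, that is, for $k\ge2$.
\end{thm}

For $n\ge4$ this is \cite[Theorem 1.1]{KP}. Kim and Pistoia expected it to hold also for $n=3$, and
with nondegeneracy in place of symmetry; the second question is raised again in
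\cite[Section 5.1]{CP}. Our proof settles this question for towers as well.

\begin{thm}\label{thm2}
Theorem \ref{thm1} remains true if (a3) is replaced by the assumption that $\xi_0$ is a nondegenerate
critical point of $a|_{\po}$.
\end{thm}

Since $\|u\circ\pi\|_{H^1(\mathcal D)}$ and $\|u\|_{H^1(\Omega)}$ are equivalent norms, we obtain at once
the following result for \eqref{LE}.

\begin{thm}\label{thm3}
Let $\mathcal D$ be as in \eqref{D}, with $n=N-\kappa\ge3$, and let $\Omega$ and
$a=x_1^{\kappa_1}\cdots x_m^{\kappa_m}$ satisfy the hypotheses of Theorem \ref{thm1} or of Theorem
\ref{thm2}. For every $k\ge1$ and all small $\ep>0$, problem \eqref{LE} with $q=2^*_{N,\kappa}-\ep$ has
a solution $v_\ep=\sum_{i=1}^k(-1)^{i+1}U_{\delta_i(\ep),\xi_i(\ep)}\circ\pi+o(1)$ in $H^1(\mathcal D)$,
with $\delta_i(\ep)$ and $\xi_i(\ep)$ as in Theorem \ref{thm1}.
\end{thm}

The proof in \cite{KP} looks for a saddle point of a reduced energy. It therefore expands this energy
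both in $C^0$ and in $C^1$, and it draws on \cite{MP} and \cite{ACP} for the reduction and for estimates
of the Green function. Our argument differs in three respects.
\begin{itemize}
\item We solve the reduced equations directly by Brouwer degree. There is no energy to expand, and
continuity in the parameters is all we need.
\item The overlaps between the bubbles and their boundary corrections are all bounded by one explicit
function $\eta$, equal to $\sqrt\ep$ times a sum of bubbles at the intermediate scales. The nonlinear
errors then follow from pointwise inequalities and H\"older's inequality.
\item The distance of the tower from $\po$ is fixed by a Pohozaev identity which is cut off inside
$\Omega$, at scale $\ep$. It involves the correction term only through its $H^1$ norm. This removes
the estimates of gradients on $\po$ in \cite[Section 5.2]{KP}, and with them the step of that section
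which required $n\ge4$.
\end{itemize}

Several ingredients are due to others. The ansatz and the scales are those of \cite{KP}, which follows
\cite{MP}. The blow-up argument for the linear operator is the standard one; see \cite{DFM,MP}. The
comparison with a reflected fundamental solution appears in \cite{ACP}. Pohozaev identities were used to
differentiate reduced energies in \cite{Re2,EMP,MP,KP}, and the idea of substituting local Pohozaev
identities for some of the reduced equations comes from Peng--Wang--Yan \cite{PWY}. Solving the projected
equations of a tower directly is also not new; see \cite{DGM} for a recent planar example. Apart from
textbook tools, the only result we use without proof is the nondegeneracy of the bubble.

In Section \ref{sec2} we state three propositions and deduce Theorem \ref{thm1} from them. They are
proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. Section \ref{sec6} proves Theorem \ref{thm2},
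and Appendix \ref{app} contains the elementary estimates on the bubbles.

\medskip\noindent\textbf{Notations.}

\noindent - We choose coordinates with $\xi_0=0$, $\tau_j=e_j$ and $\nu(\xi_0)=e_n$. We denote by $\cH$
the space of functions in $H^1_0(\Omega)$ which are even in each of $x_1,\dots,x_{n-1}$, and we identify
$\cH^*$ with the even elements of $H^{-1}(\Omega)$.

\noindent - $|\cdot|_r$ is the norm of $L^r(\Omega)$, $\|u\|=|\nabla u|_2$, and $\|\cdot\|_*$ is the
norm of $H^{-1}(\Omega)$.

\noindent - $\gamma=\frac{n-2}2$, $p=\frac{n+2}{n-2}$, $q=p-\ep$, $\tp=\frac{p+1}p$ and
$\sigma_i=(-1)^{i+1}$. Recall that $\|f\|_*\le C|f|_{\tp}$.

\noindent - $g(s)=|s|^{q-1}s$ and $G(s)=|s|^{q+1}/(q+1)$.

\noindent - $Pw=w-h$, where $h$ is the harmonic function in $\Omega$ which equals $w$ on $\po$.

\noindent - $\one_E$ is $1$ if the condition $E$ holds and $0$ otherwise.

\section{Preliminaries and outline of the proof}\label{sec2}

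\subsection{The approximate solution}
Let $U=U_{1,0}$, so that $-\Delta U=U^p$, and put
\[
A=\ir U^{p+1}=\ir|\nabla U|^2,\qquad B=\ir U^p=(n-2)|S^{n-1}|\alpha,\qquad \beta=\frac{A}{(p+1)B}.
\]
The nondegeneracy of the bubble \cite{Re1,BE} says that the solutions in $D^{1,2}(\rn)$ of
$-\Delta\psi=pU^{p-1}\psi$ are the linear combinations of
\begin{equation}\label{psi}
\psi^0=\partial_\delta U_{\delta,0}\big|_{\delta=1}=\gamma\,\frac{|y|^2-1}{|y|^2+1}\,U,\qquad
\psi^j=-\partial_jU=\frac{2\gamma y_j}{|y|^2+1}\,U\quad(1\le j\le n).
\end{equation}
Note that $|\psi^j|\le\gamma U$ and that, by parity,
\begin{equation}\label{orth}
\ir pU^{p-1}\psi^j\psi^m=\omega_j\one_{j=m},\qquad\omega_j>0 .
\end{equation}

Let $J=\{n\}$. We write the formulas for a general set $J\subset\{1,\dots,n\}$ so that they can be used
again in Section \ref{sec6}. The parameters are $\lambda=(d_1,\dots,d_k,t,s_1,\dots,s_{k-1})$, with
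$d_i,t>0$ and $s_i\in\operatorname{span}\{e_j:j\in J\}$. They range over a fixed compact set $\Lambda$,
and all constants and all symbols $O$ and $o$ (as $\ep\to0$) are uniform in $\Lambda$. With $s_k=0$, set
\[
\delta_i=\ep^{1+\frac{2i-1}{n-2}}d_i,\qquad \xi=\ep te_n,\qquad \xi^*=-\ep te_n,\qquad
\xi_i=\xi+\delta_is_i .
\]
For $1\le i\le k$ and $j\in J\cup\{0\}$ let
\[
U_i=U_{\delta_i,\xi_i},\qquad h_i=U_i-PU_i,\qquad
\psi_i^j=\delta_i^{-\gamma}\psi^j\Big(\frac{\cdot-\xi_i}{\delta_i}\Big),\qquad
Y_i^j=pU_i^{p-1}\psi_i^j=-\Delta\psi_i^j .
\]
The approximate solution is
\[
V=\sum_{i=1}^k\sigma_iPU_i\in\cH .
\]
We fix $\chi_0\in C_c^\infty(B(0,\frac12))$ with $\chi_0=1$ on $B(0,\frac14)$, and we put
$\chi=\chi_0(\frac{\cdot-\xi}{\ep t})$. For small $\ep$ we have $B(\xi,\frac34\ep t)\subset\Omega$.

The errors will be measured by the two functions
\[
M=\max_iU_i,\qquad \eta=\sqrt\ep\,\sum_{i=0}^{k-1}U_{\rho_i,\xi},\quad\text{where }
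\rho_i=\ep^{1+\frac{2i}{n-2}} .
\]
The scales interlace: $\ep=\rho_0\gg\delta_1\gg\rho_1\gg\dots\gg\rho_{k-1}\gg\delta_k$. The next lemma is
proved in Appendix \ref{app}.

\begin{lemma}\label{basic}
The following estimates hold, where $i\ne l$.
\begin{enumerate}
\item[(i)] $h_i=(1+o(1))\,\alpha\delta_i^\gamma|x-\xi^*|^{2-n}$ uniformly in $\Omega$, and
$|x-\xi^*|\ge\ep/C$ in $\Omega$.
\item[(ii)] $h_i+|\psi_i^j-P\psi_i^j|+\min(U_i,U_l)\le C\eta$ and $|P\psi_i^j|\le C\,PU_i\le CU_i$
in $\Omega$.
\item[(iii)] $|\eta|_{p+1}=O(\sqrt\ep)$, $|M^{p-1}\eta|_{\tp}=o(\sqrt\ep)$ and $\io\eta^pM=o(\ep)$.
Moreover,
\[
\ir U_i^pU_l=O(\ep),\qquad |U_i^{p-1}U_l|_{\tp}=o(1),\qquad
\int_{|x-\xi|\ge\ep t/4}M^{p+1}=o(\ep).
\]
\item[(iv)] $\|h_i\|_{H^1(\Omega)}=o(1)$ and $|PU_i|_2=o(\ep)$.
\end{enumerate}
\end{lemma}

\subsection{Outline of the proof of Theorem \ref{thm1}}
Problem \eqref{main} reads
\[
\cS(u):=-\Delta u-\nabla\log a\cdot\nabla u-g(u)=0,\qquad u\in H^1_0(\Omega).
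\]
We first solve it up to finitely many multipliers.

\begin{prop}\label{reduction}
For small $\ep$ there are $\phi\in\cH$ and numbers $c_{ij}$, depending continuously on
$\lambda\in\Lambda$, such that $\|\phi\|=o(\sqrt\ep)$ and $u=V+\phi$ satisfies
\begin{equation}\label{proj}
\cS(u)=\sum_{i,j}c_{ij}Y_i^j,\qquad \io Y_i^j\phi=0\quad(1\le i\le k,\ j\in J\cup\{0\}).
\end{equation}
\end{prop}

Next we compute the multipliers. They are expressed through
\[
X_0=\alpha\Big(\frac{d_1}{2t}\Big)^{n-2},\qquad
X_i=\Big(\frac{d_{i+1}}{d_i}\Big)^\gamma U(s_i)\quad(1\le i<k),\qquad X_k=0 .
\]

\begin{prop}\label{multipliers}
For $1\le i\le k$ and $j\in J$,
\[
\frac{\sigma_i\omega_0}{\gamma B\ep}\,c_{i0}=X_{i-1}-\frac{1-|s_i|^2}{1+|s_i|^2}X_i-\beta+o(1),\qquad
\frac{\sigma_i\omega_j}{\gamma B\ep}\,c_{ij}=-\frac{2s_i\cdot e_j}{1+|s_i|^2}X_i+o(1).
\]
\end{prop}

The second formula has no leading term when $i=k$. We therefore replace $c_{kj}$, $j\in J$, by
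\[
\cP_j=\io a\,\cS(u)\,\chi\,\partial_ju=\sum_{i,m}c_{im}\io a\chi Y_i^m\partial_ju,
\]
which is also continuous in $\lambda$.

\begin{prop}\label{pohozaev}
For $j\in J$,
\[
\cP_j=\gamma Ba(0)\frac{X_0}{t}\,\one_{j=n}-\frac{kA}n\,\partial_ja(0)+o(1).
\]
Moreover, for small $\ep$, the equations
\begin{equation}\label{system}
c_{ij}=0\quad(i<k,\ j\in J),\qquad c_{i0}=0\quad(i\le k),\qquad\cP_j=0\quad(j\in J)
\end{equation}
imply that all the $c_{ij}$ vanish.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
System \eqref{system} has $2k$ equations and $2k$ unknowns. We use
$s_1,\dots,s_{k-1}$, $X_{k-1},\dots,X_0$, $t$ as coordinates for $\lambda$. With the normalization of
Proposition \ref{multipliers}, the system reads $F(\lambda)+o(1)=0$, where the term $o(1)$ is continuous
in $\lambda$ and $F$ has the components
\[
-\frac{2s_iX_i}{1+|s_i|^2}\quad(i<k),\qquad
X_{i-1}-\frac{1-|s_i|^2}{1+|s_i|^2}X_i-\beta\quad(i=k,\dots,1),\qquad
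\gamma Ba(0)\frac{X_0}t-\frac{kA}n\partial_na(0).
\]
By (a2), and since $p+1=n/\gamma$, the map $F$ has exactly one zero $\lambda_0$, namely
\[
s_i=0,\qquad X_i=(k-i)\beta,\qquad t=\gamma^2\,\frac{a(0)}{\partial_na(0)} .
\]
At $\lambda_0$ the Jacobian matrix of $F$ is triangular with nonzero diagonal. So $F$ has degree $\pm1$
on a small closed ball $\Lambda$ centered at $\lambda_0$. It follows that \eqref{system} has a solution
$\lambda_\ep\in\Lambda$ for small $\ep$, and $\lambda_\ep\to\lambda_0$.

By Proposition \ref{pohozaev}, the corresponding $u=V+\phi$ solves \eqref{main}. It has the required form
by Lemma \ref{basic}(iv). Finally, Lemma \ref{basic}(ii)--(iii) gives $\io U_i^pu=\sigma_iA+o(1)$, so $u$
changes sign if $k\ge2$.
\end{proof}

\section{The error term and the correction}\label{sec3}

In this section we prove Proposition \ref{reduction}. For any $\phi\in H^1_0(\Omega)$ with
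$\|\phi\|\le\sqrt\ep$, put
\[
u=V+\phi,\qquad\zeta=\eta+|\phi|,\qquad T=M+\zeta .
\]
By Lemma \ref{basic}(iii) and H\"older's inequality,
\begin{equation}\label{norms}
|T|_{p+1}=O(1),\qquad|\zeta|_{p+1}=O(\sqrt\ep),\qquad|T^{p-1}\zeta|_{\tp}\le C\|\phi\|+o(\sqrt\ep).
\end{equation}
In the bounded set $\Omega$, each $U_i$ lies between two fixed powers of $\ep$. Hence, uniformly in
$\Omega$,
\begin{equation}\label{log}
U_i^{-\ep}=1-\ep\log U_i+O(\ep^2\log^2\ep)=1+O(\ep|\log\ep|),\qquad T^{-\ep}\le M^{-\ep}\le2 .
\end{equation}
The last inequality lets us replace $q$ by $p$ in upper bounds. By Lemma \ref{basic}(ii),
\begin{equation}\label{dominant}
|u-\sigma_lU_l|\le C\zeta\quad\text{and}\quad\sum_{i\ne l}U_i\le C\eta\qquad
\text{at every point where }U_l=M .
\end{equation}
For exponents $r$ in a bounded set and $0<\theta\le\min(1,r)$ we have
$\big||x|^r-|y|^r\big|\le C(|x|+|y|)^{r-\theta}|x-y|^\theta$. Comparing $u$ with the largest bubble by
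means of this inequality and of the mean value theorem, we get everywhere in $\Omega$
\begin{gather}
\Big|g(u)-\sum_i\sigma_iU_i^q\Big|\le CT^{p-1}\zeta,\label{pt1}\\
\Big||u|^{q-1}-\sum_iU_i^{q-1}\Big|\le CT^{p-1-\frac1n}\zeta^{\frac1n},\qquad
\Big||u|^{q+1}-\sum_iU_i^{q+1}\Big|\le CT^p\zeta .\label{pt2}
\end{gather}

\begin{lemma}\label{error}
We have $\|\cS(V)\|_*=o(\sqrt\ep)$.
\end{lemma}

\begin{proof}
Write
\[
\cS(V)=\sum_i\sigma_i(U_i^p-U_i^q)+\Big(\sum_i\sigma_iU_i^q-g(V)\Big)-\nabla\log a\cdot\nabla V .
\]
In $L^{\tp}(\Omega)$, the first term is $O(\ep|\log\ep|)$ by \eqref{log}, and the second is $o(\sqrt\ep)$
by \eqref{pt1} and \eqref{norms} with $\phi=0$. An integration by parts shows that the $H^{-1}$ norm of
the third is at most $C|V|_2=o(\ep)$.
\end{proof}

Let $W=p\sum_iU_i^{p-1}$ and $L=-\Delta-\nabla\log a\cdot\nabla-W$.

\begin{lemma}\label{linear}
For small $\ep$ and every $f\in\cH^*$ there are unique $\phi\in\cH$ and $c=(c_{ij})$ with
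\begin{equation}\label{lin}
L\phi=f+\sum_{i,j}c_{ij}Y_i^j,\qquad\io Y_i^j\phi=0\quad\text{for all }i,j .
\end{equation}
They depend continuously on $(\lambda,f)$, and $\|\phi\|+|c|\le C\|f\|_*$.
\end{lemma}

\begin{proof}
The operator $(\phi,c)\mapsto\big(L\phi-\sum c_{ij}Y_i^j,(\io Y_i^j\phi)_{i,j}\big)$ is a compact
perturbation of the isomorphism $(\phi,c)\mapsto(-\Delta\phi,c)$, and it is norm continuous in $\lambda$.
By the Fredholm alternative it suffices to prove the estimate. If the estimate fails, then along a
sequence $\ep\to0$ there are solutions of \eqref{lin} with $\|\phi\|+|c|=1$ and $\|f\|_*\to0$.

Fix $i$ and extend $\phi$ by zero. Along a subsequence, $c\to\bar c$ and
$\delta_i^\gamma\phi(\xi_i+\delta_i\,\cdot)\rightharpoonup\bar\phi$ in $D^{1,2}(\rn)$. Given
$w\in C_c^\infty(\rn)$, test \eqref{lin} with $\delta_i^{-\gamma}w(\frac{\cdot-\xi_i}{\delta_i})$. This
function is supported in $\Omega$ for small $\ep$, is bounded by $CU_i$, and has $L^2$ norm
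$O(\delta_i)$. So the first order term tends to zero, and by Lemma \ref{basic}(iii) so do the terms
which contain $U_l$ with $l\ne i$. We obtain
\[
-\Delta\bar\phi-pU^{p-1}\bar\phi=\sum_j\bar c_{ij}\,pU^{p-1}\psi^j\quad\text{in }\rn,\qquad
\ir U^{p-1}\psi^j\bar\phi=0\quad(j\in J\cup\{0\}).
\]
Testing with $\psi^j$ and using \eqref{orth} gives $\bar c_{ij}=0$. Then $\bar\phi$ is a combination of
$\psi^0,\dots,\psi^n$. Evenness excludes $\psi^j$ for $j\notin J\cup\{0\}$, and orthogonality excludes
the others. Thus $\bar\phi=0$. Since $U^{p-1}\in L^{n/2}(\rn)$, Rellich's theorem gives
$\io U_i^{p-1}\phi^2\to0$.

This holds for every $i$, so $c\to0$ and $\io W\phi^2\to0$. Testing \eqref{lin} with $a\phi$ now yields
$\io a|\nabla\phi|^2\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Problem \eqref{proj} is \eqref{lin} with $f=\cN(\phi)-\cS(V)$, where
$\cN(\phi)=g(V+\phi)-g(V)-W\phi$. Since $(p-1)\frac n2=p+1$, estimates \eqref{pt2}, \eqref{norms} and
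\eqref{log} give $|g'(V+\phi)-W|_{n/2}=o(1)$, uniformly for $\|\phi\|\le\sqrt\ep$. Hence
$\cN:\cH\to\cH^*$ has Lipschitz constant $o(1)$ on this ball, and $\cN(0)=0$. By Lemmas \ref{error} and
\ref{linear}, problem \eqref{proj} is a fixed point problem for a uniform contraction of the ball into
itself. The fixed point is continuous in $\lambda$, and so is $c$. It satisfies
$\|\phi\|\le C\|\cS(V)\|_*=o(\sqrt\ep)$.
\end{proof}

\section{The reduced equations: the multipliers}\label{sec4}

Here we prove Proposition \ref{multipliers}. From now on $\phi$ is the function given by Proposition
\ref{reduction}. Fix $i$ and $j\in J\cup\{0\}$, and put
\[
Z=P\psi_i^j,\qquad w=u-\sigma_iU_i=\sum_{l\ne i}\sigma_lU_l-\sum_l\sigma_lh_l+\phi .
\]

\begin{lemma}\label{taylor}
We have $\displaystyle\io\Big(g(u)-\sum_l\sigma_lU_l^q\Big)Z=\io Y_i^jw+o(\ep)$.
\end{lemma}

\begin{proof}
We claim that, in $\Omega$,
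\begin{equation}\label{pt3}
\Big|\Big(g(u)-\sum_l\sigma_lU_l^q\Big)Z-qU_i^{q-1}\psi_i^jw\Big|\le C\big(T^{p-1}\zeta^2+\eta^pT\big).
\end{equation}
Where $U_i<M$ we have $|Z|+|\psi_i^j|\le CU_i\le C\eta$ and $|w|\le CT$, so \eqref{pt3} follows from
\eqref{pt1}. Where $U_i=M$, the left-hand side is at most
\[
CU_i\big|g(\sigma_iU_i+w)-g(\sigma_iU_i)-g'(U_i)w\big|+CU_i\sum_{l\ne i}U_l^q
+qU_i^{q-1}|w|\,|Z-\psi_i^j| .
\]
The first term is at most $C(U_i+|w|)^{q-1}w^2$: use Taylor's formula if $|w|\le U_i/2$, and bound it by
$C|w|^{q+1}$ otherwise. By \eqref{dominant} and Lemma \ref{basic}(ii), the three terms are thus bounded
by $CT^{p-1}\zeta^2$, $C\eta^pT$ and $CT^{p-1}\zeta\eta$. This proves \eqref{pt3}.

By \eqref{norms} and Lemma \ref{basic}(iii), the integral of the right-hand side of \eqref{pt3} is at most
\[
C\Big(|T^{p-1}\zeta|_{\tp}\,|\zeta|_{p+1}+\io\eta^pM+|\zeta|_{p+1}^{p+1}\Big)=o(\ep).
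\]
Finally, $\io U_i^p|w|=O(\sqrt\ep)$. So by \eqref{log} we may replace $qU_i^{q-1}\psi_i^j$ with $Y_i^j$
at a cost $O(\ep^{3/2}|\log\ep|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{multipliers}]
We test \eqref{proj} with $Z$. We have $\io\nabla\phi\cdot\nabla Z=\io Y_i^j\phi=0$, and the first order
term is at most $C\|u\|\,|PU_i|_2=o(\ep)$. Lemma \ref{taylor} therefore gives
\begin{equation}\label{tested}
\sum_{l,m}c_{lm}\io Y_l^mZ=\sum_l\sigma_l\io(U_l^p-U_l^q)Z-\sum_{l\ne i}\sigma_l\io Y_i^jU_l
+\sum_l\sigma_l\io Y_i^jh_l+o(\ep).
\end{equation}
Differentiating $\ir U_{\delta,0}^{p+1}=A$, $\ir U_{\delta,0}^p=\delta^\gamma B$ and
$\ir U_{\delta,0}^{p+1}\log U_{\delta,0}=\text{const}-\gamma A\log\delta$ at $\delta=1$, and using parity
for $j\ne0$, we find
\begin{equation}\label{integrals}
\ir U^p\psi^j=0,\qquad\ir pU^{p-1}\psi^j=\gamma B\,\one_{j=0},\qquad
\ir U^p\psi^j\log U=-\gamma B\beta\,\one_{j=0}.
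\end{equation}

\smallskip\noindent\emph{The exponent.} By \eqref{log} and Lemma \ref{basic}(ii)--(iii), the terms with
$l\ne i$ in the first sum on the right of \eqref{tested} are $O(\ep^2|\log\ep|)$. In the term $l=i$ we
may replace $Z$ with $\psi_i^j$ at a cost $O(\ep^{3/2}|\log\ep|)$. We then rescale. The rescaled domain
contains a ball whose radius is a negative power of $\ep$, so \eqref{integrals} gives
\[
\io(U_i^p-U_i^q)Z=\ep\ir U^p\psi^j(\log U-\gamma\log\delta_i)+o(\ep)
=-\ep\gamma B\beta\,\one_{j=0}+o(\ep).
\]

\smallskip\noindent\emph{The wider bubbles and the boundary.} Put $x=\xi_i+\delta_iy$. For $l<i$, the
function $\delta_l^\gamma U_l$ is bounded and equals $U(s_l)+o(1)$ locally uniformly in $y$. For every
$l$, the function $\delta_l^{-\gamma}(2\ep t)^{n-2}h_l$ is bounded and equals $\alpha+o(1)$ locally
uniformly in $y$, by Lemma \ref{basic}(i). Dominated convergence and \eqref{integrals} give
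\begin{align*}
\io Y_i^jU_l&=\Big(\frac{\delta_i}{\delta_l}\Big)^\gamma\big(\gamma BU(s_l)\one_{j=0}+o(1)\big)
=\ep\gamma BX_{i-1}\one_{j=0}\one_{l=i-1}+o(\ep)\qquad(l<i),\\
\io Y_i^jh_l&=\frac{(\delta_i\delta_l)^\gamma}{(2\ep t)^{n-2}}\big(\gamma B\alpha\one_{j=0}+o(1)\big)
=\ep\gamma BX_0\one_{j=0}\one_{l=i=1}+o(\ep).
\end{align*}

\smallskip\noindent\emph{The narrower bubbles.} For $l>i$ we extend the integral to $\rn$, which costs
$o(\ep)$ by Lemma \ref{basic}(iii). We then integrate by parts and put $x=\xi_l+\delta_ly$. By dominated
convergence,
\[
\io Y_i^jU_l=\ir U_l^p\psi_i^j+o(\ep)
=\ep B\Big(\frac{d_{i+1}}{d_i}\Big)^\gamma\psi^j(-s_i)\one_{l=i+1}+o(\ep).
\]

Since $\sigma_{i\pm1}=-\sigma_i$, the right-hand side of \eqref{tested} equals
\[
\sigma_i\ep B\Big[\gamma(X_{i-1}-\beta)\one_{j=0}+X_i\frac{\psi^j(-s_i)}{U(s_i)}\Big]+o(\ep).
\]
On the left-hand side, $\io Y_l^mZ=\omega_j\one_{(l,m)=(i,j)}+o(1)$ by \eqref{orth} and Lemma
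\ref{basic}(ii)--(iii). Letting $(i,j)$ vary, we obtain first $|c|=O(\ep)$ and then, by \eqref{psi}, the
stated formulas.
\end{proof}

\section{The reduced equations: the Pohozaev identity}\label{sec5}

\begin{proof}[Proof of Proposition \ref{pohozaev}]
Since $q<p$, elliptic regularity applied to \eqref{proj} gives $u\in W^{2,r}(\Omega)$ for all
$r<\infty$. We have $a\cS(u)=-\operatorname{div}(a\nabla u)-ag(u)$, and an integration by parts gives
$\cP_j=I_1+I_2+I_3$, where
\begin{gather*}
I_1=-\io\chi\,\partial_ja\Big(\frac12|\nabla u|^2-G(u)\Big),\qquad I_2=\io a\,G(u)\,\partial_j\chi,\\
I_3=\io a\Big(\partial_ju\,\nabla u\cdot\nabla\chi-\frac12|\nabla u|^2\partial_j\chi\Big).
\end{gather*}

\smallskip\noindent\emph{Estimate of $I_1$.} We know that $u=\sum\sigma_iU_i+o(1)$ in $H^1(\Omega)$, that
$\ir\nabla U_i\cdot\nabla U_l=o(1)$ for $i\ne l$, and that $\chi=1$ on $B(\xi,\ep t/4)$ with
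$\delta_i=o(\ep)$. Hence $\io\chi|\nabla u|^2=kA+o(1)$. By \eqref{pt2}, \eqref{norms} and \eqref{log},
also $\io\chi G(u)=\frac{kA}{p+1}+o(1)$. As $\frac12-\frac1{p+1}=\frac1n$, we get
\[
I_1=-\frac{kA}n\,\partial_ja(0)+o(1).
\]

\smallskip\noindent\emph{Estimate of $I_2$.} We have $G(u)\le CT^{p+1}$. So by \eqref{norms} and Lemma
\ref{basic}(iii),
\[
|I_2|\le\frac C\ep\int_{\Omega\setminus B(\xi,\ep t/4)}(M^{p+1}+\zeta^{p+1})=o(1).
\]

\smallskip\noindent\emph{Estimate of $I_3$.} Let $v(y)=\ep^{-1/2}(\ep t)^\gamma u(\xi+\ep ty)$,
$\Gamma=\alpha|y|^{2-n}$ and $H=\alpha|y+2e_n|^{2-n}$. On the annulus $D=\{\frac14<|y|<\frac12\}$,
\[
\nabla v=(d_1/t)^\gamma\,\nabla(\Gamma-H)+o(1)\quad\text{in }L^2(D).
\]
Indeed, $U_1$ produces $\Gamma$. The function $h_1$ produces $H$, by Lemma \ref{basic}(i) and the
interior gradient estimate for harmonic functions. The terms with $i\ge2$ carry an extra factor
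$(\delta_i/\delta_1)^\gamma=o(1)$, and $\phi$ contributes at most $\ep^{-1/2}\|\phi\|=o(1)$. Therefore
\[
I_3=\frac{a(0)}t\Big(\frac{d_1}t\Big)^{n-2}Q(\Gamma-H)+o(1),\qquad
Q(f):=\int_D\Big(\partial_jf\,\nabla f\cdot\nabla\chi_0-\frac12|\nabla f|^2\partial_j\chi_0\Big).
\]
If $f$ is smooth in $B(0,1)$, then $Q(f)=-\int_{B(0,1)}\Delta f\,\chi_0\,\partial_jf$. Let
$\widetilde\Gamma$ be a smooth radial function equal to $\Gamma$ for $|y|\ge\frac14$. Then
$-\Delta\widetilde\Gamma$ is radial, is supported in $\{|y|\le\frac14\}$, and has integral $B$. By parity
and the mean value property of $\partial_jH$,
\[
Q(\Gamma-H)=Q(\widetilde\Gamma-H)
=\ir(-\Delta\widetilde\Gamma)(\partial_j\widetilde\Gamma-\partial_jH)
=-B\,\partial_jH(0)=\gamma B\alpha2^{2-n}\one_{j=n}.
\]
Thus $I_3=\gamma Ba(0)t^{-1}X_0\one_{j=n}+o(1)$, and the expansion of $\cP_j$ follows.

\smallskip\noindent\emph{The remaining multipliers.} If \eqref{system} holds, then
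$\sum_{m\in J}c_{km}\io a\chi Y_k^m\partial_ju=0$ for all $j\in J$. We claim that
\[
\delta_k\io a\chi Y_k^m\partial_ju=-\sigma_ka(0)\,\omega_j\one_{m=j}+o(1),
\]
which forces $c_{km}=0$ for small $\ep$. The contributions of $\phi$ and of the $h_l$ are $o(1)$, because
$\delta_k|Y_k^m|_2=O(1)$. That of $U_l$, $l<k$, is at most
$C\delta_k|Y_k^m|_1|\nabla U_l|_\infty\le C(\delta_k/\delta_l)^{\gamma+1}=o(1)$. Finally
$\delta_k\partial_jU_k=-\psi_k^j$, and the claim follows from \eqref{orth}.
\end{proof}

\section{The case without symmetry}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $z$ vary in a small compact neighborhood of $\xi_0$ in $\po$, and choose a smooth orthonormal frame
$e_1(z),\dots,e_n(z)$ with $e_n(z)=\nu(z)$. We carry out the construction in the coordinates with origin
$z$ and axes $e_j(z)$. This time we take $J=\{1,\dots,n\}$ and $\cH=H^1_0(\Omega)$, and we count $z$
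among the parameters.

The proofs of Lemma \ref{basic} and Propositions \ref{reduction}--\ref{pohozaev} did not use (a2). They
used (a3) only to work in a space of even functions, so as to exclude $\psi^j$, $j\notin J\cup\{0\}$, in
Lemma \ref{linear}. Now there is no such $j$. The constants are uniform in $z$ because $\po$ is smooth
and compact, and all the data are continuous in $z$. So these results hold as stated, with $a(0)$ and
$\partial_ja(0)$ replaced by $a(z)$ and $\nabla a(z)\cdot e_j(z)$.

System \eqref{system} again has as many equations as unknowns. Its limit consists of the components of
$F$, with $s_i\in\rn$, together with
\[
-\frac{kA}n\,\nabla a(z)\cdot e_j(z),\qquad 1\le j\le n-1 .
\]
These last components depend only on $z$. They vanish at $\xi_0$, where their differential is a nonzero
multiple of the Hessian of $a|_{\po}$. Hence $(\lambda_0,\xi_0)$ is a zero of the limit system, with an
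invertible block triangular Jacobian matrix. The degree argument of Section \ref{sec2} gives solutions
$(\lambda_\ep,z_\ep)\to(\lambda_0,\xi_0)$ of \eqref{system}, and we conclude as before.
\end{proof}

\appendix
\section{Estimates on the bubbles}\label{app}

\begin{proof}[Proof of Lemma \ref{basic}]
Let $r=|x-\xi|$, and write $f\asymp f'$ if $f/C\le f'\le Cf$. Since $|\xi_i-\xi|\le C\delta_i$,
\begin{equation}\label{shape}
U_i\asymp U_{\delta_i,\xi},\qquad U_{\mu,\xi}\asymp\min(\mu^{-\gamma},\mu^\gamma r^{2-n})\quad(\mu>0).
\end{equation}
By the choice of the scales,
\begin{equation}\label{ratios}
(\delta_{i+1}/\rho_i)^\gamma\asymp\sqrt\ep\quad(0\le i<k),\qquad
(\rho_i/\delta_i)^\gamma\asymp\sqrt\ep\quad(1\le i<k).
\end{equation}

(i) On $\po$ we have $|x_n|\le C|x|^2$. So on $\po$ both $|x-\xi|^2$ and $|x-\xi^*|^2$ equal
$(1+O(\ep))(|x|^2+\ep^2t^2)$. Since $\delta_i=o(\ep)$, it follows that
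$\delta_i^2+|x-\xi_i|^2=(1+o(1))|x-\xi^*|^2$ there, and (i) holds on $\po$. For small $\ep$ the point
$\xi^*$ lies outside $\overline\Omega$. So the lower bound on $|x-\xi^*|$ extends to $\Omega$, and the
estimate of $h_i$ extends to $\Omega$ by the maximum principle.

(ii) By (i), $|x-\xi^*|\ge(\ep+r)/C$ in $\Omega$, whence
$h_i\le C\delta_1^\gamma(\ep+r)^{2-n}\le C\sqrt\ep\,U_{\rho_0,\xi}$. For $i<l$, \eqref{shape} and
\eqref{ratios} give
\[
\min(U_i,U_l)\le C\min(\delta_i^{-\gamma},\delta_{i+1}^\gamma r^{2-n})\le C\sqrt\ep\,U_{\rho_i,\xi}.
\]
Since $|\psi_i^j|\le\gamma U_i$, the maximum principle gives $|\psi_i^j-P\psi_i^j|\le\gamma h_i$,
$|P\psi_i^j|\le p\gamma PU_i$ and $0\le PU_i\le U_i$.

(iii) The bound on $|\eta|_{p+1}$ is immediate. For $\mu\le\mu'$, an integration by parts and the bound
$U_{\mu',\xi}\le\alpha(\mu')^{-\gamma}$ give
\[
\ir U_{\mu,\xi}U_{\mu',\xi}^p=\ir U_{\mu,\xi}^pU_{\mu',\xi}\le\alpha B(\mu/\mu')^\gamma .
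\]
With \eqref{ratios}, this yields $\ir U_i^pU_l=O(\ep)$ and $\io\eta^pM=O(\ep^{(p+1)/2})=o(\ep)$. By
H\"older's inequality it also shows that $\ir U_{\mu,\xi}^\theta U_{\mu',\xi}^{p+1-\theta}\to0$ as
$\mu/\mu'\to0$, for each $\theta\in(0,p+1)$. This gives the two estimates in $L^{\tp}$. The last integral
in (iii) is $O((\delta_1/\ep)^n)=o(\ep)$, by \eqref{shape}.

(iv) We have $|h_i|_2=o(1)$ by (ii) and (iii). By Dirichlet's principle,
\[
|\nabla h_i|_2\le|\nabla((1-\chi)U_i)|_2\le C(\delta_i/\ep)^\gamma=o(1).
\]
If $n\ge4$, take $\theta=1-\frac1n\le\gamma$. Then
$PU_i\le U_i\le\alpha\delta_i^\theta|x-\xi_i|^{-\gamma-\theta}$, and $2(\gamma+\theta)<n$. Hence
\[
|PU_i|_2\le C\delta_1^\theta\le C\ep^{\frac{(n-1)^2}{n(n-2)}}=o(\ep).
\]
If $n=3$, then $\delta_i^{1/2}=O(\ep)$, and by (i)
\[
0\le PU_i\le\alpha\delta_i^{1/2}\big(|x-\xi_i|^{-1}-(1+o(1))|x-\xi^*|^{-1}\big).
\]
The bracket tends to zero in $L^2(\Omega)$, because $\xi_i,\xi^*\to0$ and
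$|x|^{-1}\in L^2_{\rm loc}(\R^3)$.
\end{proof}

\end{document}
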